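\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prob}[theorem]{Problem}
\newtheorem{claim}{Claim}
\numberwithin{claim}{theorem}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\ex}{\mathrm{ex}}

\title{An Erd\H{o}s--Stone theorem for color degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent The total color degree of an edge-colored graph is the sum, over all vertices, of the number of colors at the vertex. For every graph $H$, we determine asymptotically the total color degree that forces a properly colored or a rainbow copy of $H$. Both thresholds equal $(1-1/\theta)n^2+O(n^{2-\varepsilon})$, where $\varepsilon=\varepsilon(H)>0$ and $\theta=\theta(H)$ is a rational number given by a finite optimization. For the complete multipartite graph with one part of size $s$ and $k<s$ sufficiently large parts, we show that the threshold is $(1-\frac1{2k})n^2+\Theta(n^{2-1/(s-k)})$, and we obtain the corresponding result for minimum color degree. The case $k=1$ answers a question of Ding, Hu, Wang and Yang.
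\end{abstract}

\section{Introduction}
All graphs are finite and simple. Digraphs have no loops or parallel arcs, but may have opposite arcs. An edge-colored graph is \emph{properly colored} if adjacent edges have different colors, and \emph{rainbow} if all its edges have different colors. The \emph{color degree} $d^c(v)$ of a vertex $v$ is the number of colors on the edges at $v$. We write $\delta^c(G)$ for the minimum color degree of $G$, and call $\sum_v d^c(v)$ its \emph{total color degree}.

Color degree conditions have mostly been studied for particular target graphs. Li \cite{LI} found the minimum color degree that forces a rainbow triangle, and Li, Ning, Xu and Zhang \cite{LNXZ} showed that total color degree $n(n+1)/2$ is enough. Xu, Magnant and Zhang \cite{XMZ} proved a similar result for a properly colored $C_4$. Minimum color degree conditions for longer cycles and for cliques appear in \cite{CMN,CMNO}, and Axenovich, Jiang and Tuza \cite{AJT} considered complete host graphs. Ding, Hu, Wang and Yang \cite{DHWY} related short properly colored cycles to the Caccetta--H\"aggkvist Conjecture. They also proved that total color degree $n^2/2+O(n^{2-1/s})$ forces a rainbow $K_{s,t}$, and asked whether the order $n^{2-1/s}$ is tight for a properly colored $K_{s,t}$.

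For uncolored graphs, the Erd\H{o}s--Stone theorem \cite{ES} gives the Tur\'an density of all graphs at once. We look for such a theorem for color degree. Let $\ex_p(n,H)$, respectively $\ex_r(n,H)$, be the largest total color degree of an edge-colored graph of order $n$ with no properly colored, respectively rainbow, copy of $H$. Clearly $\ex_p(n,H)\le \ex_r(n,H)$.

\begin{prob}\label{prob}
Determine the limits of $\ex_p(n,H)/n^2$ and $\ex_r(n,H)/n^2$ for every graph $H$.
\end{prob}

The answer is not a function of the chromatic number, and we need some definitions to state it. We say that $H$ \emph{fits} a digraph $D$ if there is a map $\phi:V(H)\to V(D)$ with the following properties.
\begin{itemize}
\item[(1)] For every edge $ab$ of $H$, there is at least one arc between $\phi(a)$ and $\phi(b)$.
\item[(2)] Every vertex $a$ of $H$ has at most one neighbor $b$ for which $(\phi(a),\phi(b))$ is not an arc.
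\end{itemize}
A \emph{pattern} $P$ is a digraph each of whose vertices, called \emph{nodes}, is declared \emph{plain} or \emph{ordered}. The digraph $P(m)$ is obtained by substituting a transitive tournament of order $m$ for every ordered node. Define a symmetric matrix $\mu=\mu_P$ by
\[
\mu(i,j)=
\begin{cases}
1-\frac12(\text{number of arcs between $i$ and $j$}) & \text{if } i\neq j,\\
1 & \text{if $i=j$ is plain},\\
\frac12 & \text{if $i=j$ is ordered},
\end{cases}
\]
and put
\[
f_P(x)=2\sum_i x_i-x^{\mathsf T}\mu x,\qquad w(P)=\max_{x\ge0}f_P(x).
\]
If $H$ has $h$ vertices, we call $P$ \emph{$H$-free} when $H$ does not fit $P(h)$. Let $\theta(H)$ be the supremum of $w(P)$ over all $H$-free patterns. Our first result solves Problem \ref{prob}. Here $R(\cdot,\cdot)$ denotes the Ramsey number.

\begin{theorem}\label{main}
Let $H$ be a graph with $h$ vertices and at least one edge, and let $\theta=\theta(H)$.
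\begin{description}
\item[(i)] The supremum defining $\theta$ is attained by a pattern with fewer than $R(h,2^h+11h)$ nodes. The number $\theta$ is rational and can be computed from $H$.
\item[(ii)] There is $\varepsilon=\varepsilon(H)>0$ such that
\[
\Big(1-\frac1\theta\Big)n^2-O(n)\le \ex_p(n,H)\le \ex_r(n,H)\le\Big(1-\frac1\theta\Big)n^2+O(n^{2-\varepsilon}).
\]
\end{description}
\end{theorem}

We always have $\chi(H)-1\le\theta(H)\le2\chi(H)-2$. Already for trees infinitely many values occur, since a tree of radius $r$ has $\theta=2r/(r+1)$; see Section 5.

Our second result gives the order of the second term for complete multipartite graphs. Let $K(s;k,t)$ be the complete $(k+1)$-partite graph with one part of size $s$ and $k$ parts of size $t$.

\begin{theorem}\label{multi}
Let $s>k\ge1$ and $t\ge1$ be integers, and let $H=K(s;k,t)$.
\begin{description}
\item[(i)] $\ex_r(n,H)\le\big(1-\frac1{2k}\big)n^2+O\big(n^{2-1/(s-k)}\big)$.
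\item[(ii)] If $t$ is sufficiently large in terms of $s$, then for all large $n$ there is an edge-colored $K_n$ with no properly colored $H$ and with minimum color degree at least $\big(1-\frac1{2k}\big)n+\Omega\big(n^{1-1/(s-k)}\big)$.
\end{description}
\end{theorem}

For $k=1$ this answers the question from \cite{DHWY}: the order $n^{2-1/s}$ is never tight.

\begin{corollary}\label{kst}
For all $t\ge s\ge2$, we have $\ex_r(n,K_{s,t})\le n^2/2+O(n^{2-1/(s-1)})$. If $t$ is sufficiently large in terms of $s$, then the total color degree forcing a properly colored (or rainbow) $K_{s,t}$ is $n^2/2+\Theta(n^{2-1/(s-1)})$, and the minimum color degree forcing it is $n/2+\Theta(n^{1-1/(s-1)})$.
\end{corollary}

\begin{remark}
The passage between edge colorings and digraphs that we use is familiar from work on cycles and cliques \cite{CMN,CMNO,DHWY,LI,LNXZ}. Patterns and their quadratic forms come from the theory of extremal digraphs of Brown, Erd\H{o}s and Simonovits \cite{BES1,BES2} and Sidorenko \cite{SID}, and Lemma \ref{reduced} is part of that theory. Once the problem is translated to digraphs, their results would also give rationality, computability and an error $o(n^2)$. We give a direct proof, which yields the explicit bound in Theorem \ref{main}(i) and the power saving in Theorem \ref{main}(ii).
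\end{remark}

Section 2 contains the translation to digraphs. We prove Theorem \ref{main} in Section 3 and Theorem \ref{multi} in Section 4. Section 5 gives examples and open problems.

\section{Basic Notation and Tools}
A pair of distinct vertices of a digraph is \emph{double}, \emph{single} or \emph{missing} if it carries two, one or no arcs, respectively. We regard a digraph $D$ as a pattern in which all nodes are plain. If $D$ has order $n$, put
\[
\sigma(D)=\sum_{u,v\in V(D)}\mu_D(u,v)=n^2-|E(D)|.
\]
We write $Q\subseteq D$ if $Q$ is isomorphic to an induced subdigraph of $D$. A map from $V(H)$ uses at most $h$ vertices of each transitive tournament of $P(m)$. Hence, for $m\ge h$, the graph $H$ fits $P(m)$ if and only if it fits $P(h)$.

Let $G$ be an edge-colored graph with coloring $c$. For every vertex $v$ and every color at $v$, choose one edge $vu$ of that color and draw the arc $(v,u)$. We call the result a \emph{representing digraph} of $G$. Its number of arcs is the total color degree of $G$, and the arcs leaving any vertex have distinct colors.

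In the other direction, let $D$ be a digraph. Give every double pair a color of its own, and give every single arc $(u,v)$ the color $v$. This produces an edge-colored graph $G(D)$ with $d^c(v)\ge d^+_D(v)$ for all $v$. A properly colored subgraph of $G(D)$ uses at most one single arc entering each vertex. Therefore
\begin{equation}\label{sig}
\text{if $G(D)$ contains a properly colored $H$, then $H$ fits $D$.}
\end{equation}

The next lemma supplies all our rainbow subgraphs.

\begin{lemma}\label{rainbow}
Let $D$ be a representing digraph of $G$, let $H$ have $h$ vertices, and let $X_a$ $(a\in V(H))$ be disjoint nonempty subsets of $V(G)$. Write $a\Rightarrow b$ if $|X_b|\ge h^4$ and $D$ contains all arcs from $X_a$ to $X_b$. Suppose the following hold.
\begin{description}
\item[(i)] For every edge $ab$ of $H$, we have $a\Rightarrow b$ or $b\Rightarrow a$.
\item[(ii)] For any two edges $ab,ab'$ of $H$, either $a\Rightarrow b$, or $a\Rightarrow b'$, or $c(xy)\ne c(xy')$ for all $x\in X_a$, $y\in X_b$, $y'\in X_{b'}$.
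\end{description}
Then $G$ contains a rainbow $H$.
\end{lemma}
\begin{proof}
Choose $x_a\in X_a$ uniformly and independently. By (i), this gives a copy of $H$. Take two distinct edges of $H$. Either the last alternative of (ii) applies to them, or we may call them $ab$ and $e$ in such a way that $a\Rightarrow b$ and $b\notin e$. In the second case, fix all choices except $x_b$. The color of the image of $e$ is then fixed, while $c(x_ax_b)$ is uniform on at least $h^4$ colors. So two given edges receive the same color with probability at most $h^{-4}$. There are fewer than $h^4$ pairs of edges, and the lemma follows.
\end{proof}

We also need the usual deletion of vertices of small degree.

\begin{lemma}\label{clean}
Let $\theta\ge1$ and $a\ge0$. If a digraph of order $n$ has at least $(1-1/\theta)n^2+(2a+2)n$ arcs, then it has an induced subdigraph $D'$ of order $n'\ge\sqrt n$ such that
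\[
\sum_{v\in V(D')}\mu(u,v)\le n'/\theta-a\qquad\text{for all }u\in V(D').
\]
\end{lemma}
\begin{proof}
Delete vertices violating the inequality, one at a time. The quantity $|V(D')|^2/\theta-\sigma(D')$ is initially at least $(2a+2)n$. If the current order is $n'$, deleting such a vertex $u$ decreases this quantity by
\[
\frac{2n'-1}{\theta}-\Big(2\sum_v\mu(u,v)-1\Big)<2a+1.
\]
It therefore stays at least $n$, and the process stops with $n'^2\ge n$.
\end{proof}

Finally, we use the following form of a theorem of Erd\H{o}s.

\begin{theorem}[\cite{ER}]\label{box}
Let $K,L$ be positive integers, $\beta>0$ and $0\le\alpha<L^{1-K}$. If $|V|=n$ is sufficiently large, then every subset of $V^K$ of size at least $\beta n^{K-\alpha}$ contains a product $Y_1\times\dots\times Y_K$ with $|Y_i|=L$ for all $i$.
\end{theorem}

\section{Proof of Theorem \ref{main}}
Fix $H$ as in Theorem \ref{main}. A single plain node is an $H$-free pattern, so $\theta\ge1$. Call a nonempty pattern $P$ \emph{reduced} if deleting any node decreases $w(P)$. Every nonempty pattern has a reduced induced subpattern with the same value of $w$.

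\begin{lemma}\label{reduced}
Let $P$ be reduced and let $x\geq0$ maximize $f_P$. Then $x>0$, $\mu x=\mathbf1$, $w(P)=\sum_i x_i$, and $\mu$ is positive definite. In particular, $w(P)$ is rational, $P$ has no missing pair, and any two ordered nodes form a double pair.
\end{lemma}
\begin{proof}
As $P$ is reduced, $x>0$. So the gradient of $f_P$ vanishes at $x$, which gives $\mu x=\mathbf 1$ and $w(P)=\sum x_i$. Suppose that $z\neq0$ and $z^{\mathsf T}\mu z\le0$. Then $f_P(x+\tau z)\ge f_P(x)$ for all real $\tau$. For some $\tau$, the vector $x+\tau z$ is nonnegative and has a zero coordinate, a contradiction. The last assertions follow from $x=\mu^{-1}\mathbf1$ and from the positivity of the principal $2\times2$ minors.
\end{proof}

We first show that a large reduced pattern can be improved by introducing an ordered node. Put $N(m)=R(h,2^m+11h)$.

\begin{lemma}\label{compress}
Let $m\ge h$, and let $P$ be a reduced $H$-free pattern with at least $N(m)$ nodes. Then there is an $H$-free pattern $P'$ with fewer nodes such that $w(P')>w(P)$ and $P'(m)\subseteq P(m)$.
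\end{lemma}
\begin{proof}
Let $\Gamma$ be the graph of single pairs of $P$. All other pairs are double, and $P$ is $H$-free, so $\Gamma$ has no independent set of size $h$. It also has no induced $C_4$, because the vector $z$ with alternating entries $\pm1$ on such a cycle would satisfy $z^{\mathsf T}\mu z\le0$. By the choice of $N(m)$, and since a clique of $\Gamma$ contains at most one ordered node, $\Gamma$ has a clique $K$ of at least $2^m+10h$ plain nodes.

\begin{claim}
Every node $v\notin K$ has at most three neighbors or at most three non-neighbors in $K$.
\end{claim}
\begin{proof}
Otherwise, let $z$ equal $-1$ on four neighbors, $1$ on four non-neighbors, $2$ at $v$, and $0$ elsewhere. Then $z^{\mathsf T}\mu z=4+4\mu(v,v)-8\le0$, contrary to Lemma \ref{reduced}.
\end{proof}

We say that $v$ \emph{marks} the nodes in the smaller of these two subsets of $K$.

\begin{claim}
Fewer than $10h$ nodes of $K$ are marked.
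\end{claim}
\begin{proof}
Suppose not. For each marked node $i$, choose a node $v_i$ that marks it. Join distinct marked nodes $i,j$ if $v_i$ marks $j$ or $v_j$ marks $i$. This auxiliary graph has average degree at most $4$, so it has an independent set $I$ of size $2h$. For $i\in I$, the node $v_i$ marks $i$ and no other node of $I$. In particular, these nodes $v_i$ are distinct. There are $h$ of them that all mark their neighbors, or all mark their non-neighbors. Two of these, say $v_i$ and $v_j$, are adjacent in $\Gamma$. In both cases $\{i,j,v_i,v_j\}$ induces a $C_4$, a contradiction.
\end{proof}

The unmarked nodes of $K$ all have the same closed neighborhood $Y$ in $\Gamma$. There are at least $2^m$ of them, so $m$ of them induce a transitive tournament in $P$. Obtain $P'$ by deleting $Y$ and adding one ordered node that forms a double pair with every remaining node. Then $P'$ has fewer nodes than $P$, and $P'(m)\subseteq P(m)$. Hence $P'$ is $H$-free.

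Let $x$ maximize $f_P$, and let $i\in K$ be unmarked. The equation $(\mu x)_i=1$ says that $\sum_{j\in Y}x_j=2-x_i<2$. Let $y$ be obtained from $x$ by setting the coordinates in $Y$ to zero. Then $\mu y\le\mathbf1$, and so $f_P(y)\ge\sum_j y_j>w(P)-2$. Giving weight $2$ to the new node adds $2$ to this value. Thus $w(P')>w(P)$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main}(i)}]
Start from any nonempty $H$-free pattern. Alternately pass to a reduced subpattern and apply Lemma \ref{compress} with $m=h$. We end with a reduced $H$-free pattern with fewer than $N(h)$ nodes, and $w$ has not decreased. So $\theta$ is a maximum over finitely many patterns, and it is rational and computable by Lemma \ref{reduced}.
\end{proof}

Call a pattern $P$ \emph{extremal} if it is reduced and $H$-free and $w(P)=\theta$. By Lemma \ref{compress}, every extremal pattern has fewer than $N(h)$ nodes, so there are finitely many of them. By Lemma \ref{reduced}, each has fewer than $h$ ordered nodes.

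\begin{lemma}\label{start}
For every $m\ge h$ there is $\eta>0$ with the following property. If a nonempty digraph $Q$ satisfies $\sigma(Q)\le(1/\theta+\eta)|V(Q)|^2$, then $H$ fits $Q$, or $P(m)\subseteq Q$ for some extremal pattern $P$.
\end{lemma}
\begin{proof}
Constant vectors show that $w(Q)\ge|V(Q)|^2/\sigma(Q)\ge(1/\theta+\eta)^{-1}$. Suppose that $H$ does not fit $Q$. Alternately passing to a reduced subpattern and applying Lemma \ref{compress}, we find a reduced $H$-free pattern $P$ with fewer than $N(m)$ nodes such that $P(m)\subseteq Q$ and $w(P)\ge w(Q)$. Only finitely many values of $w(P)$ are possible, and none exceeds $\theta$. So $w(P)=\theta$ if $\eta$ is small enough.
\end{proof}

Let $P$ be extremal, with optimal vector $x$, and consider a copy of $P(m)$ in a digraph. Let $C_i$ be the vertex set corresponding to the node $i$, so that $|C_i|\in\{1,m\}$. The \emph{load} of a vertex $v$ with respect to this copy is
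\[
\ell(v)=\sum_i\frac{x_i}{|C_i|}\sum_{u\in C_i}\mu(u,v).
\]
The power saving comes from the next lemma. It shows that any load below $1$ is useful, even when the difference tends to zero as $m$ grows.

\begin{lemma}\label{extend}
For every $m'\ge h$ there is $m\ge m'$ with the following property. Let $P$ be extremal, and let $Q$ be a digraph consisting of $P(m)$ and one more vertex $v$ with $\ell(v)<1$. Then $H$ fits $Q$, or $P'(m')\subseteq Q$ for some extremal pattern $P'$ with fewer ordered nodes than $P$.
\end{lemma}
\begin{proof}
Consider all numbers $\sum_i x_i\nu_i$, where $x$ is the optimal vector of an extremal pattern and $\nu_i\in\{0,\frac12,1\}$. They form a finite set. Choose $m\ge4m'$ so that none of them lies in $(1,1+3\theta m'/m]$.

Suppose that $H$ does not fit $Q$. For each ordered node $i$, split $C_i$ into four classes according to the arcs to and from $v$. Among the classes with at least $m'$ vertices, choose a class $C_i'$ on which $\mu(\cdot,v)$ is smallest. For a plain node $i$, put $C_i'=C_i$. Let $\nu_i$ be the value of $\mu(\cdot,v)$ on $C_i'$, and let $\ell_0=\sum_i x_i\nu_i$. If $i$ is ordered, fewer than $3m'$ vertices $u\in C_i$ have $\mu(u,v)<\nu_i$. Hence $\ell_0\le\ell(v)+3\theta m'/m$, and the choice of $m$ gives $\ell_0\le1$.

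Add $v$ to $P$ as a plain node, joined to each node $i$ as it is joined to $C_i'$. The resulting pattern $P^+$ satisfies $P^+(m')\subseteq Q$, so it is $H$-free. Extending $x$ by a weight $\tau\geq0$ at $v$ gives the value $\theta+2\tau(1-\ell_0)-\tau^2$. This is at most $\theta$ for every $\tau\geq0$, and so $\ell_0=1$.

Now $\ell(v)<\ell_0$. Hence there are an ordered node $i$ and a vertex $u\in C_i$ with $\mu(u,v)\le\nu_i-\frac12$. In particular, $\nu_i\ge\frac12$. Obtain $P^*$ from $P^+$ by replacing $i$ with the plain node $u$, keeping the arcs that $u$ has in $Q$. Then $P^*(m')\subseteq Q$, so $P^*$ is $H$-free.

Let $x'$ be the restriction of $x$ to $P-i$, and put $b=f_{P-i}(x')$. The equations $(\mu x)_i=1$ and $\ell_0=1$ give
\[
\sum_{j\ne i}\mu(i,j)x_j=1-\frac{x_i}{2},\qquad \sum_{j\ne i}\nu_jx_j=1-\nu_ix_i.
\]
The first identity yields $\theta=f_P(x)=b+x_i^2/2$. Extend $x'$ to $P^*$ by giving weight $x_i/2$ to each of $u$ and $v$. The two identities then yield
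\[
w(P^*)\ge b+\frac{x_i^2}{2}+\nu_ix_i^2-\frac{x_i^2}{2}\big(1+\mu(u,v)\big)
\ge b+x_i^2\Big(\frac{\nu_i}{2}+\frac14\Big)\ge\theta .
\]
So $P^*$ has an extremal subpattern $P'$, and $P'$ has fewer ordered nodes than $P$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main}(ii)}]
For the lower bound, let $P$ be extremal with optimal vector $x$. Replace each node $i$ by $nx_i/\theta+O(1)$ vertices, $n$ in total. These form an independent set if $i$ is plain, and a transitive tournament if $i$ is ordered. The graph $H$ does not fit the resulting digraph $D$. Since $x^{\mathsf T}\mu x=\theta$, we have $\sigma(D)=n^2/\theta+O(n)$. By \eqref{sig}, the graph $G(D)$ gives the lower bound.

For the upper bound, put $m_0=h$, and let $m_{j+1}$ be given by Lemma \ref{extend} for $m'=m_j$. Let $\eta$ be given by Lemma \ref{start} for $m=m_h$. Put
\[
K_0=\lceil2/\eta\rceil,\qquad K=K_0+h,\qquad L=h^5,\qquad \varepsilon=\frac{1}{2hL^{K-1}}.
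\]
Let $G$ have large order $n$ and total color degree at least $(1-1/\theta)n^2+4n^{2-\varepsilon}$. Apply Lemma \ref{clean} with $a=n^{1-\varepsilon}$ to a representing digraph of $G$. Call the resulting digraph $D$, and from now on write $n$ for its order. Then $n$ is still large, and
\begin{equation}\label{deg}
\sum_{v\in V(D)}\mu(u,v)\le n/\theta-n^{1-\varepsilon}\qquad\text{for all }u\in V(D).
\end{equation}

\begin{claim}
There are $\Omega(n^{K-h\varepsilon})$ sequences of $K$ distinct vertices of $D$ that induce a digraph which $H$ fits.
\end{claim}
\begin{proof}
Let $Q$ be induced by a random sequence of $K_0$ distinct vertices. By \eqref{deg}, the expectation of $\sigma(Q)/K_0^2$ is at most $1/\theta+1/K_0\le1/\theta+\eta/2$. By Markov's inequality, $\Omega(n^{K_0})$ sequences satisfy the hypothesis of Lemma \ref{start}. We extend each of them by $h$ vertices, with at least $n^{1-\varepsilon}/2$ choices at every step.

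If $H$ already fits the digraph induced by the current sequence, append any new vertex. Otherwise, after $j$ steps, the sequence will contain a copy of $P(m_{h-j})$ for an extremal pattern $P$ with fewer than $h-j$ ordered nodes. For $j=0$ this is Lemma \ref{start}. Given such a copy with $j<h$, inequality \eqref{deg} gives
\[
\sum_{v\in V(D)}\ell(v)\le\theta\,(n/\theta-n^{1-\varepsilon})\le n-n^{1-\varepsilon}.
\]
Loads are nonnegative, so at least $n^{1-\varepsilon}$ vertices have load less than $1$. Append any one of them that is not yet in the sequence. By Lemma \ref{extend}, either $H$ now fits, or we have the required copy for $j+1$. No pattern has fewer than $0$ ordered nodes, so $H$ fits after $h$ steps.
\end{proof}

A positive proportion of these sequences induce the same labeled digraph $Q$ on $\{1,\dots,K\}$. By Theorem \ref{box}, they contain a product $Y_1\times\dots\times Y_K$ with $|Y_i|=h^5$. The sets $Y_i$ are disjoint, since every sequence has distinct entries. Let $\phi$ be a map showing that $H$ fits $Q$, and choose disjoint sets $X_a\subseteq Y_{\phi(a)}$ of size $h^4$. Properties (1) and (2) of $\phi$ give conditions (i) and (ii) of Lemma \ref{rainbow}. Hence $G$ contains a rainbow $H$.
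\end{proof}

\section{Complete Multipartite Graphs}
Throughout this section, $H=K(s;k,t)$, $h=s+kt$, $p=s-k$ and $M=h^5$.

\subsection{The Upper Bound}
For a vertex $v$ of a digraph and a vertex set $W$, let $u_W(v)$ and $g_W(v)$ count the vertices of $W$ that form a double pair and a missing pair with $v$, respectively. The next lemma is a variant of the counting argument of K\H{o}v\'ari, S\'os and Tur\'an \cite{KST}. One vertex of the small side is joined to the large side by arbitrary arcs. Such arcs are plentiful, and this lowers the exponent.

\begin{lemma}\label{core}
Let $D$ be a representing digraph of $G$, and let $W$ be a set of $N\geq1$ vertices such that
\[
u_W(v)-g_W(v)\ge2p(2M)^{1/p}N^{1-1/p}\qquad\text{for all }v\in W.
\]
Then $W$ contains disjoint sets $S_0$, $\{z\}$ and $T$ with $|S_0|=p$ and $|T|=M$ such that, for all $x\in S_0$ and $v\in T$, the pair $xv$ is double, $(z,v)$ is an arc, and $c(vx)\ne c(vz)$.
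\end{lemma}
\begin{proof}
The set $W$ spans $\frac12\sum_{v\in W}(N-1+u_W(v)-g_W(v))\ge N^2/2$ arcs. Fix such an arc $(z,v)$. The double pairs at $v$ have distinct colors, so at least $u_W(v)-1$ vertices $x\in W$ form a double pair with $v$ and satisfy $c(vx)\neq c(vz)$. The number of $p$-sets $S_0$ of such vertices is at least
\[
\binom{u_W(v)-1}{p}\ge\Big(\frac{u_W(v)}{2p}\Big)^p\ge2MN^{p-1}.
\]
This gives at least $MN^{p+1}$ triples $(z,v,S_0)$. There are at most $N^{p+1}$ pairs $(z,S_0)$, so one of them occurs with $M$ different vertices $v$.
\end{proof}

Let $K_r(M)$ be the complete $r$-partite graph with parts of size $M$. We use the Erd\H{o}s--Simonovits stability theorem \cite{SIM} in the following form: a $K_{k+1}(M)$-free graph of order $n$ with at least $(1-1/k)n^2/2$ edges can be made $k$-partite by deleting $o(n^2)$ edges.

\begin{proof}[\textbf{Proof of Theorem \ref{multi}(i)}]
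Put
\[
\gamma=\frac1{100k^3(M+s)},\qquad b=\lceil4M\gamma^{-k}\rceil,\qquad C=2p(2M)^{1/p}+b+\gamma^{-1}.
\]
Let $G$ have large order $n$ and total color degree at least $(1-\frac1{2k})n^2+(2C+2)n^{2-1/p}$. Fix a representing digraph of $G$. For an arc $(z,v)$, let $\rho(z,v)$ be the unique out-neighbor $x$ of $v$ with $c(vx)=c(vz)$.

Apply Lemma \ref{clean} with $\theta=2k$ and $a=Cn^{1-1/p}$. Call the resulting digraph $D$, let $V=V(D)$, and again write $n$ for its order. Since $\sum_{y\in V}\mu(v,y)=\frac12(n+1+g_V(v)-u_V(v))$, we obtain
\begin{equation}\label{ug}
u_V(v)-g_V(v)\ge(1-1/k)n+Cn^{1-1/p}\qquad\text{for all }v\in V.
\end{equation}

Let $U$ be the graph of double pairs of $D$. If $U$ contains $K_{k+1}(M)$, then Lemma \ref{rainbow} gives a rainbow $H$. So assume that it does not. Let $V_1,\dots,V_k$ be a partition of $V$ that minimizes the number of edges of $U$ inside the parts, with $V_1$ a largest part. By \eqref{ug} and the stability theorem, only $o(n^2)$ edges of $U$ lie inside the parts. It follows that $|V_i|=n/k+o(n)$ for all $i$, and that all but $o(n^2)$ pairs between different parts belong to $U$. Let $B$ be the set of vertices with at least $\gamma n$ neighbors in $U$ inside their own part.

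We show that $|B|<b$. By the choice of the partition, a vertex of $B$ has at least $\gamma n$ neighbors in every part. Its neighborhood therefore contains at least $\gamma^kn^k/2$ cliques of $U$ with one vertex in each part. Suppose that we can pick $b$ vertices of $B$. They have at least $2Mn^k$ incidences with such cliques in total. So at least $Mn^k/b$ cliques each lie in the neighborhoods of at least $M$ of the picked vertices. Hence some $M$ vertices have $\Omega(n^k)$ such cliques in their common neighborhood. Theorem \ref{box} now gives a $K_{k+1}(M)$ in $U$, a contradiction.

Let $B'$ be the set of vertices that equal $\rho(z,v)$ for at least $\gamma n^2$ arcs $(z,v)$ of $D$. Then $|B'|\le\gamma^{-1}$. Put $W_i=V_i\setminus(B\cup B')$. For $v\in W_i$, let $r(v)$ be the number of vertices outside $V_i$ that are not adjacent to $v$ in $U$. We have $u_V(v)\le\gamma n+n-|V_i|-r(v)$, so \eqref{ug} gives
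\begin{equation}\label{small}
r(v)+g_V(v)\le2\gamma n.
\end{equation}

Since $|V_1|\ge n/k$, inequality \eqref{ug} also shows that every $v\in W_1$ satisfies
\[
u_{W_1}(v)-g_{W_1}(v)\ge Cn^{1-1/p}-b-\gamma^{-1}\ge2p(2M)^{1/p}n^{1-1/p}.
\]
Lemma \ref{core} gives $S_0$, $z_1$ and $T_1$ in $W_1$. For $i=2,\dots,k$ in turn, we now choose a vertex $z_i\in W_i$ and a set $T_i\subseteq W_i$ of $M$ out-neighbors of $z_i$.

Let $W_i'$ consist of the vertices of $W_i$ that are adjacent in $U$ to all vertices chosen so far, and that differ from $\rho(z_j,v)$ for all $j<i$ and $v\in T_j$. Fewer than $k(M+s)$ vertices have been chosen, so \eqref{small} gives $|W_i'|\ge n/(2k)$. By \eqref{small} again, $W_i'$ contains at most $\gamma n^2$ missing pairs. No chosen vertex lies in $B'$, so at most $s\gamma n^2$ arcs $(z,v)$ have $\rho(z,v)\in S_0\cup\{z_1,\dots,z_{i-1}\}$. After these arcs are discarded, $W_i'$ still spans at least $n^2/(10k^2)$ arcs. Some vertex $z_i$ is the tail of $M$ of them, and we let $T_i$ be the set of their heads.

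Put $S=S_0\cup\{z_1,\dots,z_k\}$, so that $|S|=s$. All arcs from $S$ to $T_1\cup\dots\cup T_k$ are present, and all pairs between different sets $T_i$ are double. A vertex $v\in T_i$ forms double pairs with all of $S\setminus\{z_i\}$, and $\rho(z_i,v)\notin S\setminus\{z_i\}$. Hence the $s$ edges from $v$ to $S$ have distinct colors. Split $S$ into singletons, and choose $t$ disjoint subsets of size $h^4$ in each $T_i$. Lemma \ref{rainbow} gives a rainbow $H$.
\end{proof}

\subsection{The Lower Bound}
For $p\ge2$ and every prime $q$, the norm graph of Koll\'ar, R\'onyai and Szab\'o \cite{KRS} has $q^p$ vertices and minimum degree at least $q^{p-1}$, and any $p$ of its vertices have at most $p!$ common neighbors.

\begin{proof}[\textbf{Proof of Theorem \ref{multi}(ii)}]
If $p\ge2$, put $\lambda=p!$ and $a=\lfloor\beta n^{1-1/p}\rfloor$, where $\beta=\beta(k,p)>0$ is small. If $p=1$, put $\lambda=6k$ and $a=3$. We prove the assertion for all $t>k(p+1)(\lambda+1)$.

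Partition $n$ vertices into sets $V_1,\dots,V_k$ with $|V_i|=\lfloor n/k\rfloor-a$ for $i\ge2$. There is a graph $F$ on $V_1$ of minimum degree at least $2ka$ in which any $p$ vertices have at most $\lambda$ common neighbors. For $p=1$, take the $3k$-th power of a cycle. For $p\ge2$, choose a prime $q$ with $|V_1|\le q^p\le2^p|V_1|$, and take a random induced subgraph of order $|V_1|$ of the norm graph. The Chernoff bound for the hypergeometric distribution gives the required minimum degree.

Define a digraph $D$ as follows. The edges of $F$ and all pairs between different parts are double. The remaining pairs are single, oriented so that at every vertex the numbers of entering and leaving single arcs differ by at most one. Then $G(D)$ is an edge-colored $K_n$. Put $d_F(v)=0$ for $v\notin V_1$. Since $|V_1|\le n/k+(k-1)(a+1)$, every $v\in V_i$ satisfies $|V_i|-d_F(v)\le n/k-a$. Therefore
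\[
d^c(v)\ge d^+_D(v)\ge n-\frac{|V_i|-d_F(v)}2-1\ge\Big(1-\frac1{2k}\Big)n+\frac a2-1,
\]
as required.

Suppose that $G(D)$ contains a properly colored $H$ with parts $S,T_1,\dots,T_k$. Let $X,Y\subseteq V_i$ be subsets of two different parts of this copy, where $|X|=p+1$ if $i=1$ and $|X|=2$ if $i\ge2$. We claim that
\begin{equation}\label{few}
|Y|\le(p+1)(\lambda+1).
\end{equation}
In the copy, every vertex is entered by at most one single arc. So a vertex of $Y$ that forms at least two single pairs with $X$ sends a single arc into $X$, and there are at most $|X|\le p+1$ such vertices. If $i\ge2$, this accounts for all of $Y$. If $i=1$, every other vertex of $Y$ has at least $p$ neighbors in $X$ in the graph $F$, and there are at most $(p+1)\lambda$ of these. This proves \eqref{few}.

Each $T_j$ has more than $(p+1)(\lambda+1)$ vertices in some part $V_{i(j)}$. By \eqref{few}, the indices $i(1),\dots,i(k)$ are distinct, so every part occurs. By \eqref{few} again, $|S\cap V_1|\le p$ and $|S\cap V_i|\le1$ for $i\ge2$. Hence $s\le p+k-1$, a contradiction.
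\end{proof}

\section{Concluding Remarks}
We first verify the statements about $\theta(H)$ made in Section 1. A pattern with $\chi(H)-1$ plain nodes and only double pairs is $H$-free, so $\theta(H)\ge\chi(H)-1$. In an extremal pattern, take a maximal set $I$ of nodes all of whose pairs are double. Then $|I|\le\chi(H)-1$, and $\sum_{i\in I}\mu(i,j)\ge\frac12$ for every node $j$. Adding the equations $(\mu x)_i=1$ over $i\in I$ gives $\theta(H)\le2\chi(H)-2$.

A single ordered node is $H$-free whenever $H$ has a cycle. So $\theta(H)=2$ for every bipartite graph with a cycle. Now let $H$ be a tree of radius $r\ge1$. An extremal pattern has no double pair and no ordered node, so it is a tournament. Every tournament has a directed Hamilton path, and hence $H$ fits every tournament with more than $r$ nodes. It does not fit the transitive tournament with $r$ nodes. A tournament with $j$ nodes has $w=2j/(j+1)$, so $\theta(H)=2r/(r+1)$.

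Theorem \ref{main} concerns total color degree. For minimum color degree it gives an upper bound for every $H$, and this bound is asymptotically tight for the graphs in Theorem \ref{multi}(ii). It is not tight in general, as $C_4$ shows \cite{DHWY}. We have not solved the minimum color degree problem. For the family of cycles of length at most $r$, where $r\ge4$, it is asymptotically equivalent to the Caccetta--H\"aggkvist problem \cite{DHWY}, and our results give no new bound there.

The order of the second term for $K_{s,t}$ remains open when $s\ge3$ and $t$ is small compared with $s$. It would also be interesting to know whether $\ex_r(n,H)\le n^2/2+O(n^{2-1/(s-1)})$ for every bipartite graph $H$ with all degrees at most $s$ on one side.

\end{document}
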